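\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Dual amplitudes with sublinear Regge trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct crossing symmetric meromorphic amplitudes with positive partial waves whose leading Regge trajectory grows like $s^k$ with $k<1$.
\end{abstract}

\maketitle

\section{Introduction}

The superstring version of Veneziano's amplitude \cite{v} has, after removal of its massless pole, the expansion
$$\frac1{st}-\frac{\Gamma(-s)\Gamma(-t)}{\Gamma(1-s-t)}=\sum_{n=1}^\infty\frac{(t+1)\dotsm(t+n-1)}{n!\,(n-s)},\qquad \Re t<1.$$
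It is the prototype of what we will call a \emph{dual amplitude} in dimension $D\geq 4$. This is a meromorphic function $A(s,t)=A(t,s)$ on $\mathbb C^2$, singular only along the lines $s=\mu_n$ and $t=\mu_n$, where $0<\mu_1<\mu_2<\dotsb\to\infty$, such that
\begin{equation}\label{ft}
A(s,t)=\sum_{n=1}^\infty\frac{R_n(t)}{\mu_n-s},\qquad t\leq 0.
\end{equation}
The residues must be polynomials with non-negative Gegenbauer coefficients,
\begin{equation}\label{pw}
R_n(t)=\sum_{J=0}^{J_n}g_{nJ}\,C_J^{((D-3)/2)}\Big(1+\frac{2t}{\mu_n}\Big),\qquad g_{nJ}\geq 0.
\end{equation}
This condition expresses unitarity at tree level. The degree $J_n$ is the highest spin exchanged at squared mass $\mu_n$. We write $m_J^2$ for the least $\mu_n$ with $J_n\geq J$; these numbers form the leading Regge trajectory.

In string theory, $m_J^2$ is linear in $J$. It is an old question whether this is forced by the conditions above. Caron-Huot, Komargodski, Sever and Zhiboedov \cite{cksz} argued that the trajectory is always asymptotically linear. They made additional assumptions on the regime $s,t\gg1$ and on the zeros of $A$. H\"aring and Zhiboedov \cite{hz} showed that these assumptions can fail, but their examples still have linear trajectories. The known candidates for slower growth of the spin violate one of the conditions. Coon's amplitude \cite{c} has an accumulation point of poles. Among the bespoke amplitudes of Cheung and Remmen \cite{cr}, those with asymptotically non-linear trajectories violate \eqref{pw}, as shown in \cite{bsvw}.

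General bounds on the trajectory were obtained by Berman \cite{b} and sharpened in \cite{bcgm,br}. The strongest asymptotic bound is due to Berman and Riva \cite{br}, who proved that
\begin{equation}\label{brb}
m_J^2\leq CJ^{\kappa},\qquad \kappa=\sqrt2\log(1+\sqrt2)=1.246\dots;
\end{equation}
see \cite{hlt} for photons and gravitons. This leaves open whether \eqref{brb} holds with the string value $\kappa=1$. We will show that it does not.

\begin{theorem}\label{main}
There exists $k_0<1$ with the following property. For each rational $k\in(k_0,1)$ and each $D\geq4$, there are a positive integer $d$ and a dual amplitude with
$$\mu_n=n^{1/k},\qquad J_n=\frac nd+O(1).$$
In particular, $m_J^2\sim(dJ)^{1/k}$. With $u=-s-t$, the amplitude also satisfies
\begin{equation}\label{fu}
A(s,t)=\sum_{n=1}^\infty R_n(-\mu_n-u)\left(\frac1{\mu_n-s}+\frac1{\mu_n-t}\right),\qquad u\leq0.
\end{equation}
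\end{theorem}

Here, finitely many of the $R_n$ vanish. The amplitudes obey unsubtracted dispersion relations both at fixed $t$ and at fixed $u$. They satisfy assumptions 1--5 of \cite[\S 1.1]{cksz}, so those assumptions do not imply asymptotic linearity. A version symmetric in $s$, $t$ and $u$ is given in Corollary \ref{stu}. We do not compute $k_0$, and we do not decide whether the exponent in \eqref{brb} is optimal.

In \S\ref{bs} we obtain many exact solutions of the crossing equations from Lagrange inversion. With the choices made in \S\ref{ps}, one of them is positive except for an exponentially large peak in the backward direction. This peak has low spin and oscillates rapidly in $n$. In \S\ref{cs} we cancel it by solutions with a much smaller slope, cancel their peaks in the same way, and so on. The amplitude is assembled in \S\ref{as}. The required estimates for an explicit special function are proved in the Appendix.

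\section{Solutions of the crossing equations}\label{bs}

From now on, $0<k<1$, $\kappa=1/k$ and $\mu_n=n^\kappa$. If we write $R_n(t)=n^{-1}\mu_n\sum_qF_q(n)(t/\mu_n)^q$, the coefficient of $s^pt^q$ in \eqref{ft} is
\begin{equation}\label{apq}
a_{pq}=\sum_{n=1}^\infty n^{-\kappa N-1}F_q(n),\qquad N=p+q.
\end{equation}
Crossing symmetry means that $a_{pq}=a_{qp}$.

We will also meet divergent sums of this form. Suppose that $f_q(w)=\sum_nF_q(n)e^{-nw}$ converges for large $w$ and continues analytically along $w>0$. We then define
\begin{equation}\label{reg}
a_{pq}=\frac1{\Gamma(\kappa N+1)}\int_0^\infty w^{\kappa N}f_q(w)\,dw.
\end{equation}
If $F_q(n)\geq0$ for large $n$, the series for $f_q$ converges for all $w>0$ by Pringsheim's theorem. In that case \eqref{reg} equals \eqref{apq} by monotone convergence.

Let $\Omega=\{\Re\ell>0\}\cup\{|\Im\ell|<7\}$. A \emph{phase} of period $d\in\mathbb Z_{>0}$ is an analytic function $\vp$ on $\Omega$, real with positive derivative on $\mathbb R$, such that
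\begin{equation}\label{ph}
\vp(\ell)=e^{k\ell}\vp(-\ell)\quad(|\Im\ell|<7),\qquad
\vp(\ell)=\ell+P(e^{-\ell/d})\quad(\Re\ell>0),
\end{equation}
with $P$ analytic in the unit disc. It maps $\mathbb R$ onto $(0,\infty)$. The first condition says that $s^k\vp(\log(t/s))$ is symmetric, which is the asymptotic crossing equation of \cite[\S3]{cksz}. The second one will make the spectrum discrete.

A \emph{weight} $G(\ell)$ is a rational function of $z=e^{-\ell/d}$ without poles for real $\ell$. A phase and a weight define a \emph{block}
\begin{equation}\label{bl}
F_q(n)=\frac1{2\pi i}\int_{X-i\pi d}^{X+i\pi d}e^{n\vp(\ell)/d-q\ell}G(\ell)\,d\ell,
\end{equation}
where the contour is to the right of the imaginary axis and of all poles of $G$. If $G$ is regular at $z=0$, then $F_q(n)=0$ for $q>n/d$.

\begin{proposition}\label{cr}
If $G$ is even in $\ell$ and regular at $z=0$, the block \eqref{bl} satisfies $a_{pq}=a_{qp}$ for $p,q\geq1$. If $kd$ and $b$ are positive integers and $G=(1+e^{k\ell})^b$, the sequences $n^bF_q(n)$ satisfy $a_{pq}=a_{qp}$ for $p,q>b$.
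\end{proposition}

\begin{proof}
Put $w=\vp(\ell)/d$. By \eqref{ph}, $e^{-w}$ is a local coordinate at $z=0$. Changing variables in \eqref{bl} gives
$$f_q(w)=e^{-q\ell}G(\ell)\frac{d\ell}{dw},$$
which continues along $w>0$. In the first case, it follows that
\begin{equation}\label{mi}
a_{pq}=\frac1{\Gamma(\kappa N+1)}\int_{-\infty}^\infty\Big(\frac{\vp(\ell)}d\Big)^{\kappa N}e^{-q\ell}G(\ell)\,d\ell.
\end{equation}
By \eqref{ph}, the integral converges and the substitution $\ell\mapsto-\ell$ interchanges $p$ and $q$.

In the second case, $f_q$ is replaced by $(-d/dw)^bf_q$. We integrate by parts $b$ times. Up to powers of $|\ell|$, the boundary terms are $O(e^{(p-kb)\ell})$ at $-\infty$ and $O(e^{(kb-q)\ell})$ at $+\infty$, so they vanish. We obtain \eqref{mi} with $\kappa N$ replaced by $\kappa N-b$. This is again symmetric, since $G(-\ell)=e^{-kb\ell}G(\ell)$.
\end{proof}

To study positivity, we introduce $\theta$ by $e^\ell=\sinh^2(\theta/2)$, or more precisely
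$$\ell=\theta-\log4+2\log(1-e^{-\theta}),\qquad\Re\theta>0.$$
This maps the half-plane conformally onto the plane cut along the half-lines $(-\infty,0]+i\pi(2j+1)$, $j\in\mathbb Z$. We write $\Phi(\theta)=\vp(\ell)$, and similarly with subscripts. If $y=\sinh^2(\vartheta/2)$ and $\Re\theta$ is large, then
$$\frac{d\ell}{1-ye^{-\ell}}=\Big(1+2\sum_{J=1}^\infty e^{-J\theta}\cosh J\vartheta\Big)d\theta.$$
Hence $\sum_qF_q(n)y^q=c(n,0)+2\sum_{J\geq1}c(n,J)\cosh J\vartheta$, where
\begin{equation}\label{cj}
c(n,J)=\frac1{2\pi i}\int e^{n\vp/d-J\theta}G\,d\theta,
\end{equation}
with the same contour as in \eqref{bl}. As we will see in \S\ref{as}, it is enough to make these Chebyshev coefficients positive for large $n$, and to have $a_{pq}=a_{qp}$ for large $p$ and $q$.

\section{A family of phases}\label{ps}

Let $B$ be a large constant and $d\geq B$. On $\Omega$ we define
$$S=2d\sinh\frac\ell{2d},\qquad\omega=\frac12\Big(1-\frac S{\sqrt{S^2+B^2}}\Big),\qquad H(\ell)=\exp\Big(-k\int_0^\infty\omega(\ell+x)\,dx\Big).$$
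The square root is positive on $\mathbb R$. For $\Re\ell>0$ the quotient in $\omega$ is the principal value of $(1+B^2/S^2)^{-1/2}$, so $\omega$ and $H$ are analytic functions of $z$ in the unit disc. In the strip, $\omega(\ell)+\omega(-\ell)=1$ and hence $H(\ell)=e^{k\ell}H(-\ell)$. Put
\begin{equation}\label{pd}
\vp_d(\ell)=\int_{-\infty}^\infty\min(1,e^{-kx})H(\ell+x)\,dx,\qquad
\vp_d'(\ell)=k\int_0^\infty e^{-kx}H(\ell+x)\,dx.
\end{equation}
The first formula defines $\vp_d$ in the strip and the second one continues it to $\Omega$. It follows that $\vp_d$ is a phase. Since $\omega=B^2z/4d^2+O(z^2)$, it has $P'(0)>0$.

We write $\vp_*$ for the limit case $k=1$, $d=\infty$, $S=\ell$. We will see that $\vp_*(i\pi)=i\beta$ with $\beta>0$. On the other hand, \eqref{ph} shows that $e^{-ik\pi/2}\vp_d(i\pi)$ is real. Thus, for $k$ slightly below $1$ and $d$ large, $\Re\vp_d(i\pi)$ is small but positive. This is the origin of the backward peak.

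To cancel the peak we need some freedom in the phase. For a large integer $T$, let
$$U=\frac{\tilde S}{T'+\sqrt{\tilde S^2+T'^2}},\qquad\tilde S=2d\tanh\frac\ell{2d},\qquad T'=\frac{\beta T}2.$$
This function is analytic on $\Omega$, odd in the strip, and analytic in $z$ for $|z|<1$. It satisfies $|U|<1$. We call
$$\vp=\vp_d+H\cdot(\sigma_1U^4+\sigma_2U^6),\qquad\sigma_1,\sigma_2\in[-C_0,C_0],$$
an \emph{admissible} function of period $d$. The next result, proved in the Appendix, collects the properties that we will use.

\begin{proposition}\label{est}
One can fix $B$, $C_0$, $C_1\geq1$ and $\alpha_0\in(0,2/5)$ so that the following holds. Let $T$ be sufficiently large and put
$$\ve=T^{-3/2},\qquad\Lambda=\tfrac14B^2\log T.$$
Let $k>0.9$ be close enough to $1$ and $d$ be large enough, both in terms of $T$ only. Then every admissible $\vp$ is a phase. There are paths $\mathcal C_\tau$, depending continuously on $\tau>0$, which start along the segment $\theta\in[\tau,\tau+i\pi]$ and continue within $\Re\ell>0$ to the line $\Im\ell=\pi d$. On $\mathcal C_\tau$ we have $\Re\theta\geq\tau$. For $\ve\leq\tau\leq1$, the path has length $O(d)$ and lies in $\Re\ell\leq C_1$. Moreover:
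\begin{enumerate}[\rm(a)]
\item As $\theta\to0$,
$$\Phi(\theta)=2(\theta/2)^{2k}\log(1/|\theta|)\,(1+o(1)),$$
uniformly in $T$, $k$, $d$ and admissible $\vp$, and also for $\Phi_*$. The error term is at most $1/10$ for $|\theta|\leq2\alpha_0$.
\item If $\tau\geq\ve$, then $\Phi_d''(\tau)>0$, and $\Re\vp_d<\Phi_d(\tau)$ on $\mathcal C_\tau$ except at its initial point.
\item If $\ve\leq\tau\leq1$, then $\Phi_d(\tau)\geq\Phi_*(\tau)/2$, and every admissible $\vp$ satisfies $\Re\vp\leq2\Phi_*(\tau)$ on $\mathcal C_\tau$.
\item On the part of $\mathcal C_{2\ve}$ after $\theta=2\ve+i\alpha_0$, every admissible $\vp$ satisfies $\Re\vp\leq C_1\ve^2$. At those points of this part where $\Re\vp>-\ve^2$, we have $|\vp-i\beta|\leq\beta/8$ and $|\theta-i\pi|\leq1$.
\item Suppose that $|\Re\eta|\leq1/T$, that $|\eta\pm i\beta|\leq\beta/4$ for one choice of sign, and that $\Lambda\leq\Re\theta_0\leq\Lambda+1$. Then there are an admissible $\vp$ and a point $\ell_0$, depending measurably on $(\eta,\theta_0)$, such that
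$$\vp(\ell_0)=T\eta,\qquad\theta(\ell_0)\equiv\theta_0\pmod{2\pi i}.$$
They satisfy $|\Re\ell_0-\Lambda|\leq3$ and $\beta T/2\leq|\Im\ell_0|\leq2\beta T$.
\item Every admissible $\vp$ satisfies $\Re\vp\leq3\Lambda$ on $\Re\ell=2\Lambda$, and $\vp(\ell)\leq C_1(1+|\ell|)\min(1,e^{k\ell})$ on $\mathbb R$.
\end{enumerate}
\end{proposition}

\section{Cancellation of the backward peak}\label{cs}

We fix $T$ large enough for Proposition \ref{est} and for finitely many inequalities below. We then fix a rational $k$ close to $1$ and a large integer $d_0$ with $kd_0\in\mathbb Z$. Put
$$d_j=d_0T^j,\qquad\nu_j=n/d_j,\qquad\Phi_0=\Phi_{d_0}.$$
Throughout this section $J\geq1$. Implied constants may depend on the fixed parameters, but not on $n$, $J$ or $j$.

The \emph{main block} has phase $\vp_{d_0}$ and weight $(1+e^{k\ell})^b$, where $b$ will be chosen later. We denote its coefficients \eqref{cj} by $c_0(n,J)$. An \emph{auxiliary block} of generation $j\geq1$ is attached to a pair $(\eta,\theta_0)$ as in (e). Its phase is the admissible function of period $d_j$ given there, and its weight is
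$$G(\ell)=\frac{\text{const}}{S(\ell)^2-S(\ell_0)^2}=\frac{\text{const}}{S(\ell-\ell_0)S(\ell+\ell_0)},$$
normalized so that $G\,d\theta$ has residue $1$ at $\ell_0$. This weight is even and regular at $z=0$. It is bounded, uniformly in $j$, on $\mathbb R$ and on all contours used below.

For $0<\tau<\ve$ we redefine $\mathcal C_\tau$. It now runs from $\theta=\tau$ straight to $\tau+i\alpha_0$, then straight to $2\ve+i\alpha_0$, and then along $\mathcal C_{2\ve}$. Let $I$ be the integral \eqref{cj} taken over $\mathcal C_\tau$ and its complex conjugate. By periodicity and Cauchy's theorem, $I$ is independent of $\tau\in(0,1]$. For the main block $c_0=I$, and any $\tau>0$ may be used. For an auxiliary block we pass the pole $\ell_0$, so that
\begin{equation}\label{res}
c(n,J)=I+e^{\nu_{j-1}\eta-J\theta_0}.
\end{equation}

Consider the points in (d) where $\Re\vp>-\ve^2$, together with their conjugates. The integral \eqref{cj} over this set will be called the \emph{peak} $V$ of the block. For a block of period $d_j$, it is a superposition of exponentials
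\begin{equation}\label{pm}
e^{\nu_j\eta-J\theta},\qquad|\Re\eta|\leq C_1\ve^2,\quad|\eta\pm i\beta|\leq\beta/8,\quad2\ve\leq\Re\theta\leq1,
\end{equation}
with respect to a complex measure that has mass $O(1)$ and is independent of $n$ and $J$.

We only need to cancel the peak for small $J/\nu_j$. Put $\delta=2(C_1+1)\ve$ and
\begin{equation}\label{chi}
\chi_j=\frac1{2\pi i}\int_{\Lambda-i\infty}^{\Lambda+i\infty}e^{\delta\nu_j(\zeta+\zeta^2)-J\zeta}\,\frac{d\zeta}\zeta.
\end{equation}
This is the probability that a normal variable with mean $\delta\nu_j$ and variance $2\delta\nu_j$ exceeds $J$. Thus, for all $\zeta\geq0$,
\begin{equation}\label{che}
0\leq\chi_j\leq e^{\delta\nu_j(\zeta+\zeta^2)-J\zeta},\qquad0\leq1-\chi_j\leq e^{-\delta\nu_j(\zeta-\zeta^2)+J\zeta}.
\end{equation}
By (a), (c) and the convexity of $\Phi_*$ (see the Appendix), we have $\Phi_0(\tau)/\tau\geq\Phi_*(\ve)/2\ve\geq6\delta$ for $\ve\leq\tau\leq1$, if $T$ is large. Taking $\zeta=\tau$ in the first and $\zeta=\ve$ in the second part of \eqref{che} therefore gives
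\begin{equation}\label{vb}
\chi_jV=O\big(e^{\nu_j\Phi_0(\tau)/2-J\tau}\big)\quad(\ve\leq\tau\leq1),\qquad
(1-\chi_j)V=O\big(e^{-\nu_j\ve^2-J\ve}\big).
\end{equation}
We will compare all terms with
$$E=e^{\nu_0\Phi_0(\tau)-J\tau}.$$

\begin{lemma}\label{aux}
For $0<\tau\leq1$, an auxiliary block of generation $j$ satisfies $I=\chi_jV+O(d_jE)$.
\end{lemma}

\begin{proof}
Note that $\nu_j\leq\nu_0/5$. If $\tau\geq\ve$, then $\Re\vp\leq4\Phi_0(\tau)$ on $\mathcal C_\tau$ by (c). Hence $I=O(d_jE)$, and we use the first part of \eqref{vb}.

Let $\tau<\ve$. On the first two segments of $\mathcal C_\tau$, (a) gives $|\vp|\leq5\Phi_0(\tau)$ where $\arg\theta\leq\pi/3$, and $\Re\vp<0$ where $\arg\theta\geq\pi/3$. On the rest of the path, $\Re\vp<0$ outside the set defining $V$. Hence $I-V=O(d_jE)$, and we use the second part of \eqref{vb}.
\end{proof}

In the next lemma, the constants may depend on $b$.

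\begin{lemma}\label{mb}
There are $\gamma\in(0,1/2)$ and $c>0$ such that the following holds for large $n$. The coefficient $c_0(n,J)$ vanishes for $J>\nu_0+kb$ and is positive for $(1-\gamma)\nu_0\leq J\leq\nu_0+kb$. For $J<(1-\gamma)\nu_0$, let $\tau>0$ solve
\begin{equation}\label{sp}
\nu_0\Phi_0'(\tau)=J+1/\tau.
\end{equation}
Then $c_0>0$ if $\tau>1$, and $c_0-\chi_0V\geq cn^{-2}E$ if $\tau\leq1$.
\end{lemma}

\begin{proof}
In terms of $Z=e^{-\theta/d_0}$ we have $\Phi_0=\theta+\tilde P(Z)$ and $G=Z^{-kd_0b}\tilde G(Z)$. Here $\tilde P$ and $\tilde G$ are real and analytic near $0$, with $\tilde P'(0)>0$ and $\tilde G(0)>0$. Thus, $c_0/d_0$ is the coefficient of $Z^m$ in $e^{\nu_0\tilde P}\tilde G$, where $m=n+kd_0b-d_0J$. It vanishes for $m<0$. For fixed $m\geq0$, it is $e^{\nu_0\tilde P(0)}$ times a polynomial in $n$ with positive leading coefficient. For large $m\leq\gamma n+kd_0b$, we integrate over the small circle $|Z|=\rho$ with $\nu_0\rho\tilde P'(\rho)=m$. If $\gamma$ is small, then $\Re\tilde P(\rho e^{i\alpha})\leq\tilde P(\rho)-c\rho\alpha^2$ for $|\alpha|\leq\pi$. Laplace's method, with large parameter $n\rho\asymp m$, gives positivity.

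Let now $J<(1-\gamma)\nu_0$. Since $\Phi_0'$ is bounded and tends to $1$ at infinity, \eqref{sp} has a solution, and $c/n\leq\tau\leq C$. If $\tau\geq\ve$, Laplace's method and (b) give $c_0\asymp n^{-1/2}E$. If also $\tau\leq1$, then $\chi_0V$ is exponentially smaller by \eqref{vb}.

Suppose that $\tau<\ve$. By (a), (d) and \eqref{vb},
\begin{equation}\label{loc}
c_0-\chi_0V=\frac\tau{2\pi}\int_{|v|\leq\alpha_0/\tau}e^{\nu_0\Phi_0(\tau\zeta)-J\tau\zeta}G\,dv+O(e^{-cn}E),\qquad\zeta=1+iv.
\end{equation}
By (a), $\Phi_0(\tau\zeta)/\Phi_0(\tau)\to\zeta^{2k}$ as $\tau\to0$. The convergence is locally uniform in $\Re\zeta>0$ and uniform in the parameters. As $T$ is large, it follows that $\tau^2\Phi_0''(\tau)\asymp\tau\Phi_0'(\tau)\asymp\Phi_0(\tau)$ and
\begin{equation}\label{dom}
\Re\Phi_0(\tau\zeta)\leq\Phi_0(\tau)\big(1-c\min(v^2,|v|)\big)
\end{equation}
for $|v|\leq\sqrt3$. For the remaining $v$, (a) gives $\Re\Phi_0(\tau\zeta)\leq-c|\zeta|\Phi_0(\tau)$, so \eqref{dom} still holds.

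Put $X=\nu_0\Phi_0(\tau)$. By \eqref{sp}, $c\leq X\leq Cn$. It suffices to prove the lower bound along sequences $(n,J)$ for which $X$ has a limit. If $X\to\infty$, Laplace's method shows that \eqref{loc} is $\asymp\tau X^{-1/2}E$. If $X\to X_0<\infty$, then $\tau\to0$, $J\tau\to x_0=2kX_0-1$ and $E\asymp1$. By dominated convergence, \eqref{loc} divided by $\tau$ tends to
$$\frac1{2\pi}\int_{-\infty}^\infty e^{X_0\zeta^{2k}-x_0\zeta}\,dv.$$
This is the density at $x_0$ of a totally skewed stable law of index $2k\in(1,2)$. Such a density is positive on the whole real line \cite[Ch.\ 2]{z}. In both cases, \eqref{loc} is at least $cn^{-2}E$.
\end{proof}

We now explain how one peak is cancelled. Consider an exponential \eqref{pm}, where we allow $\eta$ to be displaced by at most $\ve^2$. By \eqref{chi},
$$\chi_je^{\nu_j\eta-J\theta}=\frac1{2\pi i}\int_{\Lambda-i\infty}^{\Lambda+i\infty}e^{\nu_j\eta'-J(\theta+\zeta)}\,\frac{d\zeta}\zeta,\qquad\eta'=\eta+\delta(\zeta+\zeta^2).$$
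If $|\Im\zeta|\geq2\Lambda$, then $\Re\eta'\leq-\delta(\Im\zeta)^2/2$. For $\nu_j\geq1$, this part of the integral is $O(e^{-J})$. If $|\Im\zeta|\leq2\Lambda$, then $|\eta'-\eta|\leq7\delta\Lambda^2$ and $|\Re\eta'|\leq8\delta\Lambda^2$. These quantities are less than $1/T$ for large $T$, so $(\eta',\theta+\zeta)$ satisfies the hypotheses of (e). By \eqref{res}, the remaining part of the integral is the pole contribution of a superposition of auxiliary blocks of generation $j+1$. The measure defining this superposition has mass $O(1)$ and is independent of $n$ and $J$.

We iterate this, starting from $W_0=n^bV$, where $V$ is the peak of the main block. Since
$$n^be^{\nu_0\eta}=\frac{d_0^b\,b!}{2\pi i}\oint_{|\eta'-\eta|=\ve^2}\frac{e^{\nu_0\eta'}\,d\eta'}{(\eta'-\eta)^{b+1}},$$
$W_0$ is a superposition of exponentials of the kind just considered. Given $W_j$, we apply the construction above to $-W_j$. Let $c_{j+1}(n,J)$ be the resulting superposition of blocks, and $W_{j+1}$ the same superposition of their peaks. The measures defining $c_j$ and $W_j$ have mass $O_b(C_2^j)$, where $C_2\geq2$ is independent of $b$. For $\tau\leq1$ we have $e^{-J}\leq E$, so Lemma \ref{aux} gives
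\begin{equation}\label{tel}
c_{j+1}=-\chi_jW_j+\chi_{j+1}W_{j+1}+O_b(C_2^j\,nE),\qquad d_j\leq n,\quad0<\tau\leq1.
\end{equation}
We define
\begin{equation}\label{tot}
c(n,J)=n^bc_0(n,J)+\Re\sum_{j=1}^\infty c_j(n,J).
\end{equation}
The sum is finite, since $c_j(n,J)=0$ for $J>n/d_j$. From now on, $F_q(n)$, $q\geq1$, denote the corresponding Taylor coefficients.

\begin{proposition}\label{sol}
If $b$ is large enough, there are $n_0$ and $p_0$ such that the following holds. For $n\geq n_0$, the coefficient \eqref{tot} is positive for $1\leq J\leq n/d_0+kb$ and vanishes for larger $J$. For $p,q\geq p_0$, the series \eqref{apq} converge and $a_{pq}=a_{qp}$.
\end{proposition}

\begin{proof}
Suppose first that $J<(1-\gamma)\nu_0$ and that the solution of \eqref{sp} satisfies $\tau\leq1$. Let $m$ be the first index with $d_m>n$. By \eqref{che} with $\zeta=1$, we have $\chi_mW_m=O_b(C_2^me^{-J})$. Moreover, $nC_2^m=O(n^{C_3})$ with $C_3$ independent of $b$. Summing \eqref{tel} over $j<m$ gives
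$$c(n,J)=n^b(c_0-\chi_0V)+O_b(n^{C_3}E).$$
We choose $b>C_3+2$. By Lemma \ref{mb}, the right-hand side is then positive for large $n$.

If $\tau>1$, the convexity of $\Phi_0$ and (c) give $J\geq\nu_0\Phi_*(1)/2-1$, which exceeds $n/d_1$ for large $T$ and $n$. We also have $J>n/d_1$ if $J\geq(1-\gamma)\nu_0$. In these cases only the main block contributes, and Lemma \ref{mb} applies directly.

Since $\cosh J\vartheta$ is a polynomial in $y$ with positive coefficients, it follows that $F_q(n)\geq0$ for $n\geq n_0$. It is therefore enough to prove the last statement for \eqref{reg}. By \eqref{bl} with $X=2\Lambda$ and (f), generation $j$ contributes $O_b(C_2^jd_je^{3\Lambda n/d_j})$ to $F_q(n)$, and contributes nothing if $d_j>n$. Hence, given $w_0>0$, the generating series of all but finitely many generations converge absolutely, taken together, for $\Re w>w_0$. Each of the other generations is a superposition of blocks with parameters in a compact set, so its generating function continues along $w>0$. Thus $f_q$ continues along $w>0$, where it is the sum of the contributions from the individual blocks.

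By (f), the integral \eqref{mi} for a block of generation $j$ is $O_{p,q}(d_j^{-\kappa N})$, also after taking absolute values. If $T^{\kappa N}>C_2$, we may therefore integrate termwise in \eqref{reg} and apply Proposition \ref{cr}.
\end{proof}

\section{Partial fraction expansions of the amplitude}\label{as}

It remains to remove the restrictions $n\geq n_0$ and $p,q\geq p_0$, and to pass from Chebyshev to Gegenbauer polynomials. All this is achieved by the operator $\nabla f(y)=(f(y)-f(0))/y$.

Let $P_J^{\alpha,\alpha'}$ be the Jacobi polynomial in $1+2y$, normalized to equal $1$ at $y=0$. By the standard contiguous relations \cite[\S 18.9(ii)]{dlmf},
$$P_{J+1}^{\alpha,\alpha}-P_J^{\alpha,\alpha}=\frac{2J+2\alpha+2}{\alpha+1}\,yP_J^{\alpha+1,\alpha},$$
and $P_J^{\alpha+1,\alpha}$ is a positive combination of $P_J^{\alpha+1,\alpha+1}$ and $P_{J-1}^{\alpha+1,\alpha+1}$. Hence, $\nabla P_J^{\alpha,\alpha}$ is a positive combination of all $P_i^{\alpha+1,\alpha+1}$ with $i<J$. The Chebyshev polynomials have $\alpha=-1/2$, and \eqref{pw} has $\alpha=(D-4)/2$. By Gegenbauer's connection formula \cite[\S 7.1]{aar}, positivity for one value of $\alpha$ implies positivity for all smaller values.

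We choose $h>p_0$ so large that $3+2h\geq D$ and that $F_q(n)=0$ whenever $q\geq h$ and $n<n_0$. Define
$$R_n(t)=n^{-1}\mu_n^{1-2h}\sum_{q\geq0}F_{q+h}(n)(t/\mu_n)^q.$$
By Proposition \ref{sol} and $h$ applications of $\nabla$, these polynomials satisfy \eqref{pw}. For large $n$ we have $J_n=\lfloor n/d_0+kb\rfloor-h$ and $g_{nJ}>0$ for all $J\leq J_n$. Moreover, $\sum_nR_n(0)=a_{h-1,h}<\infty$.

Let $A_{pq}=a_{p+h,q+h}$ and $A(s,t)=\sum_{p,q\geq0}A_{pq}s^pt^q$. Then $A_{pq}=A_{qp}$ is the coefficient of $t^q$ in $\sum_nR_n(t)\mu_n^{-p-1}$, and consequently $A_{p+1,q}\leq A_{pq}/m_q^2$. Thus, for each $J$, the terms of $A$ with $p,q\geq J$ converge for $|s|,|t|<m_J^2$. The terms with $q<J$ add up to the right-hand side of \eqref{ft}, with $R_n$ truncated to degree less than $J$. The terms with $p<J$ add up to the mirror image of this series, and the overlap is a polynomial. Since $m_J\to\infty$, we conclude that $A$ extends to a symmetric meromorphic function on $\mathbb C^2$, with polar parts $R_n(t)/(\mu_n-s)$ and $R_n(s)/(\mu_n-t)$.

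The expansion \eqref{ft} holds for small $t$. To extend it to $t\in[-X,0]$, choose $J$ with $m_J^2>X+1$. Then
$$\sum_nR_n(X+1)\mu_n^{-J-1}=\sum_qA_{Jq}(X+1)^q<\infty.$$
By \eqref{pw}, $|R_n(t)|\leq R_n(X+1)$ for $|t|\leq X+1$, and $|R_n(t)|\leq R_n(0)$ on $[-\mu_n,0]$. Consider the disc $|t|<X+1$ slit along $[-X,0]$. Near the slit, the circle has harmonic measure at most $1/(J+1)$. There, the two-constants theorem gives
$$|R_n(t)|/\mu_n\leq R_n(0)+R_n(X+1)\mu_n^{-J-1},\qquad\mu_n\geq X.$$
So \eqref{ft} converges normally, and equals $A$, for $t$ in a complex neighbourhood of $[-X,0]$.

To obtain \eqref{fu}, we first show that for $\lambda<0$,
\begin{equation}\label{ss}
A(s,t)=\sum_{n=1}^\infty R_n(t_n)\left(\frac1{\mu_n-s}+\frac1{\mu_n-t}-\frac1{\mu_n-\lambda}\right),\quad t_n=\lambda+\frac{(s-\lambda)(t-\lambda)}{\mu_n-\lambda}.
\end{equation}
For the beta function, this expansion was found by Saha and Sinha \cite{sa} and proved by Rosengren \cite{r}; see \cite{bss} for general amplitudes. As in \cite{r}, we restrict to a line in the $(s+t,st)$-plane, namely, the hyperbola on which $(s-\lambda)(t-\lambda)$ is a non-zero constant. There, the $t_n$ are constants tending to $\lambda$, and the difference of the two sides of \eqref{ss} is analytic for $s\neq\lambda$. For large $s$, we may use \eqref{ft} to write this difference as
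$$(t-\lambda)\sum_{n=1}^\infty\frac1{\mu_n-\lambda}\left(\frac{R_n(t)-R_n(t_n)}{t-t_n}-\frac{R_n(t_n)}{\mu_n-t}\right).$$
It tends to $0$ as $s\to\infty$ and, by symmetry, as $s\to\lambda$. Hence it vanishes by Liouville's theorem.

Now fix real $s$ and $t$ with $s+t\geq0$ and $st\leq0$, and let $\lambda\to-\infty$. Then
$$t_n=\frac{\lambda(\mu_n-s-t)+st}{\mu_n-\lambda}\longrightarrow-\mu_n-u.$$
For all large $n$, independently of $\lambda$, we have $t_n\in[-\mu_n,0]$ and so $|R_n(t_n)|\leq R_n(0)$. Dominated convergence gives \eqref{fu}, which extends to all $s$ at fixed $u$ by analytic continuation. This completes the proof of Theorem \ref{main}, with $d=d_0$.

Adding the three orderings and using \eqref{ft} and \eqref{fu}, we obtain an amplitude for identical scalars.

\begin{corollary}\label{stu}
With $A$ as above and $s+t+u=0$, the fully symmetric meromorphic function $A(s,t)+A(t,u)+A(u,s)$ equals
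$$\sum_{n=1}^\infty\big(R_n(t)+R_n(-\mu_n-t)\big)\left(\frac1{\mu_n-s}+\frac1{\mu_n-u}\right),\qquad t\leq0.$$
Its residues contain only even spins, with non-negative coefficients. The highest spin at squared mass $\mu_n$ is $\mu_n^k/d+O(1)$.
\end{corollary}

\section*{Appendix. Estimates for the phases}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition \ref{est}. We first study $\vp_*$ as $B\to\infty$, with absolute implied constants, and then treat the admissible functions as perturbations.

\subsection*{The paths}
For $k=1$ and $d=\infty$, put $r=\sqrt{\ell^2+B^2}$ and $g=(r-\ell)/2$. Then
$$H=e^{-g},\qquad\ell=\frac{B^2}{4g}-g,\qquad\omega=-g'=\frac{4g^2}{B^2+4g^2}.$$
The function $g$ maps the first quadrant onto the part of the disc $|g|<B/2$ in the fourth quadrant. In the first quadrant, $\Im\omega<0$ and $\Re\omega\leq1/2$.

Let $\mathcal D$ be the part of the closed first quadrant where $-\pi\leq\Im g<0$. It contains all points of that quadrant with $0<\Im\ell\leq2\pi$, and is invariant under translation to the right. By \eqref{pd}, $\Im\vp_*'>0$ in $\mathcal D$. In $\mathcal D$ we also have $\omega'/\omega=-B^2/2r^2g=O(1/B)$, and $|H(\ell+x)|\leq e^{x/2}|H(\ell)|$ for $x\geq0$. Differentiating \eqref{pd} therefore gives $\vp_*''=\omega\vp_*'+O(|\omega H|/B)$. Since $\vp_*'-\vp_*''=H$, we find that
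\begin{equation}\label{A1}
\vp_*'=\Big(1+\frac{4g^2}{B^2}\Big)H\cdot\big(1+O(1/B)\big),\qquad\frac{\vp_*''}{\vp_*'}=\omega\cdot\big(1+O(1/B)\big)\qquad\text{in }\mathcal D.
\end{equation}

Consider the boundary arc $g=\gamma-i\pi$ of $\mathcal D$, where $\gamma$ decreases from $\sqrt{B^2/4-\pi^2}$ to $0$. It starts at $\ell=2\pi i$. Along it, $\Im\ell$ increases and $\Re\ell=\gamma(B^2/4(\gamma^2+\pi^2)-1)$ increases to a maximum $x_*$ and then decreases. By \eqref{A1}, $\arg\vp_*'\in(\pi/2,\pi)$ on the arc.

For $\tau\geq0$, the segment $\theta\in[\tau,\tau+i\pi]$ ends at $\ell=x_\tau+i\pi$, where $x_\tau=2\log\cosh(\tau/2)$. From there we let $\mathcal C_\tau$ go vertically upwards in the $\ell$-plane. If it meets the arc, it follows the arc until $\Re\ell=x_*$ and then goes upwards again. This second part of $\mathcal C_\tau$ lies in $\mathcal D$, and $\Re(\vp_*'\,d\ell)<0$ along it. Since $\cosh\Re\theta=|e^\ell|+|1+e^\ell|\geq2|e^\ell|-1$, we also have $\Re\theta\geq\tau$ there.

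\subsection*{The initial segment}
Let $\theta=\tau+i\alpha$ with $\tau\geq0$ and $0<\alpha\leq\pi$, so that $0<\Im\ell\leq\pi$. Write $x=\Re\ell$ and $K=e^{-r/2}$. By \eqref{pd},
$$\Phi_*=\sinh(\theta/2)\,\psi(\ell),\qquad\Phi_*'=\cosh(\theta/2)\,Q(\ell),$$
where
$$\psi(\ell)=\int_{-\infty}^\infty e^{-|v|/2}K(\ell+v)\,dv,\qquad Q(\ell)=\int_0^\infty e^{-v/2}K(\ell+v)\,dv.$$
The number $\Im r$ has the sign of $x$, and $|\Im r|<\pi$. Hence $\Re K>0$ and $\Re Q>0$, and $\Im K>0$ for $x<0$. As $\psi$ is even and real on $\mathbb R$, we get $\vp_*(i\pi)=i\beta$ with $\beta=\psi(i\pi)>0$. Uniformly for $|\Im\ell|\leq4$,
\begin{equation}\label{A2}
e^{B/2}K=1-\frac{\ell^2}{4B}+O\Big(\frac{(1+|\ell|)^4}{B^2}\Big).
\end{equation}
With $c_B=4e^{-B/2}$, it follows that, for bounded $\ell$,
\begin{equation}\label{A3}
\frac\psi{c_B}=1-\frac{\ell^2+8}{4B}+O(B^{-2}),\qquad\frac{2Q}{c_B}=1-\frac{\ell^2+4\ell+8}{4B}+O(B^{-2}).
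\end{equation}

We claim that, for large $B$,
\begin{equation}\label{A4}
\Im\Phi_*'(\tau+i\alpha)>0\qquad\text{if }\tau\geq1\text{ or }\alpha\leq2/5.
\end{equation}
Note that $\arg\cosh(\theta/2)=\frac12\arg(1+e^\ell)\in[0,\pi/2]$, so it suffices to show that the sum of this argument and $\arg Q$ is positive. There are three cases.

If $x=-3$, then $\Im Q>0$ by \eqref{A3}. This persists for $x<-3$, since $e^{-x/2}\Im Q=\int_x^\infty e^{-v/2}\Im K(v+i\Im\ell)\,dv$.

If $|x|\leq3$, then $e^\ell$ ranges over a compact set disjoint from $[-1,0]$, because $\sin^2(1/5)<e^{-3}$. Hence $\arg(1+e^\ell)\geq c\Im\ell$, whereas $\arg Q=O(\Im\ell/B)$.

If $x\geq3$, we write $\Phi_*'=\vp_*'\sqrt{1+e^{-\ell}}$. By \eqref{A1}, $\arg\vp_*'=\omega(x)\Im\ell\,(1+O(1/B))$, and $\omega(x)\geq4/(x^2+16)\geq2e^{-x}$. The argument of the square root is at most $e^{-x}\Im\ell$ in modulus. This proves \eqref{A4}. By Hopf's lemma, it also follows that $\Phi_*''>0$ on $(0,\infty)$.

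In the remaining rectangle $\tau\leq1$, $2/5\leq\alpha\leq\pi$, let $\Delta=\Phi_*/c_B-\sinh(\theta/2)$. Since $d\ell/d\theta$ vanishes at $i\pi$, \eqref{A3} gives $\Delta'=O(|\theta-i\pi|/B)$. For $\tau=0$ we have $\Im\ell=\pi$ and $x=2\log\sin(\alpha/2)$. As $\Im\psi(x+i\pi)$ is odd in $x$,
$$\Re\Delta(i\alpha)=\frac{\pi x\sin(\alpha/2)}{2B}\big(1+O(1/B)\big)\leq-\frac{c(\pi-\alpha)^2}B.$$
Integrating in $\tau$ and adjusting the constants, we obtain
\begin{equation}\label{A5}
\frac{\Re\Phi_*(\tau+i\alpha)}{c_B}\leq\sinh\frac\tau2\cos\frac\alpha2+\frac{C\tau^2-c(\pi-\alpha)^2}B\leq\min\Big(0.99\sinh\frac\tau2,\,C'B\tau^2\Big).
\end{equation}
If $B^{-2}\leq\tau\leq1$, then $\Phi_*(\tau)/c_B=(1+o(1))\sinh(\tau/2)$ by \eqref{A2}. The quotient $\Phi_*(\tau)/\sinh^2(\tau/2)=\vp_*(-\ell)$ decreases with $\tau$, so $\Phi_*(\tau)/c_B\geq B^2\tau^2/4$ for $\tau\leq B^{-2}$. In both cases, \eqref{A5} is less than $\Phi_*(\tau)/c_B$ when $\tau>0$.

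We now fix $B$. We have shown that
\begin{equation}\label{A6}
\Re\vp_*<\Phi_*(\tau)\qquad\text{on }\mathcal C_\tau,
\end{equation}
except at the initial point and, when $\tau=0$, at $\ell=i\pi$. Here $\Phi_*(0)=0$.

\subsection*{Large values of $\ell$}
The estimates in this paragraph are uniform in $0.9\leq k\leq1$ and in large $d\leq\infty$. For $\Re\ell>0$ and $|\Im\ell|\leq\pi d$ we have $|S|\geq2|\ell|/\pi$. Hence there is an $L$ such that, in this region and for $|\ell|\geq L$,
\begin{equation}\label{A7}
\omega=\frac{B^2}{4S^2}\big(1+O(|\ell|^{-2})\big),\qquad H=1+O(1/|\ell|),\qquad\vp_d'=1+O(1/|\ell|).
\end{equation}
By dominated convergence, $\vp_d\to\vp_*$ locally uniformly in $\Omega$ as $(k,d)\to(1,\infty)$. In the limit case, \eqref{A7} and \eqref{pd} give
\begin{equation}\label{A8}
\vp_*(\ell)=\ell-\tfrac14B^2\log\ell+O(1),\qquad\Re\ell\geq1.
\end{equation}
If $0<\Im\ell<\pi d$, then $S$ is in the first quadrant, so $\Im\omega<0$. For $|\ell|\geq L$ this implies $\Im H>0$ and $\Im\vp_d'>0$. Thus
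\begin{equation}\label{A9}
\Re\vp_d\text{ decreases with }\Im\ell\in[0,\pi d]\qquad\text{where }\Re\ell>0,\ |\ell|\geq L.
\end{equation}

In the strip, \eqref{A7} and $|U|<1$ give $\vp(\ell)=\ell+O(\log|\ell|)$ as $\Re\ell\to\infty$, for all admissible $\vp$. Together with \eqref{ph} and \eqref{A9}, this proves (a) and (f). On the real line we have $|U|\leq C|\ell|/T$, $|U'|\leq C/T$ and $H+|\ell|H'\leq C\vp_d'$. Hence $\vp'=\vp_d'(1+O(1/T))>0$, so admissible functions are phases.

\subsection*{Completion of the proof}
We use the paths constructed above, stopped at $\Im\ell=\pi d$.

For (b), suppose first that $x=\Re\ell$ is large and $0\leq\Im\ell\leq\pi$. By \eqref{A7}, $\omega H$ has small argument and modulus at least $ce^{-x/2}$. Hence $\Re\vp_d''\geq ce^{-x/2}$ and $\arg\vp_d'\geq ce^{-x/2}\Im\ell$. As in the third case of \eqref{A4}, there is a $\tau_1$, independent of $k$ and $d$, such that $\Im\Phi_d'>0$ on $(\tau,\tau+i\pi]$ for $\tau\geq\tau_1$. With Hopf's lemma and \eqref{A9}, this gives (b) for $\tau\geq\tau_1$. For $\ve\leq\tau\leq\tau_1$, we use the convergence $\vp_d\to\vp_*$ on a fixed bounded part of the paths, together with $\Phi_*''>0$ and \eqref{A6}. On the remaining vertical part we use \eqref{A9}.

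For (c) and (d), note that $\vp-\vp_d$ is bounded on the paths, independently of $T$. By \eqref{A8} and \eqref{A9}, we have $\Re\vp<-1$ on the part of $\mathcal C_\tau$, $\tau\leq1$, above a fixed height. Below that height, $\vp-\vp_d=O(T^{-4})=o(\ve^2)$. Thus $|\vp-\vp_*|\leq\ve^2$ there for $\ve\leq\tau\leq1$, once $(k,d)$ is close to $(1,\infty)$. Since $\Phi_*(\ve)/\ve^2\to\infty$, (c) follows from \eqref{A6}. By \eqref{A5}, by \eqref{A6} with $\tau=0$, and by monotonicity along the second part of the path, $\Re\vp_*\leq C\ve^2$ on the part of $\mathcal C_{2\ve}$ considered in (d). Moreover, \eqref{A6} with $\tau=0$ shows that its points with $\Re\vp_*>-2\ve^2$ tend to $i\pi$ as $\ve\to0$. This proves (d).

For (e), we may assume by conjugation that $\Im\eta>0$. Let $\ell_0$ correspond to $\theta_0+2\pi im$, where $m$ is the least integer with $\Im\theta_0+2\pi m\geq T\Im\eta$. By \eqref{A8} and the definition of $\Lambda$, the difference $T\eta-\vp_*(\ell_0)$ is bounded in terms of $B$ alone. In the limit case, as $T\to\infty$, we have $H(\ell_0)=1+o(1)$ and $U(\ell_0)=e^{i\xi}+o(1)$, where $\sin\xi=\beta/(2\Im\eta)\in[2/5,2/3]$. So the values of $HU^4$ and $HU^6$ at $\ell_0$ are uniformly independent over $\mathbb R$. For fixed $T$, the points $\ell_0$ lie in a compact set, so these facts persist for $(k,d)$ near $(1,\infty)$. The equation $\vp(\ell_0)=T\eta$ then has a unique real solution $(\sigma_1,\sigma_2)$, bounded in terms of $B$ alone. We take $C_0$ to be this bound, and choose $\alpha_0$ and $C_1$ afterwards. \qed

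\begin{thebibliography}{99}

\bibitem{aar} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{bcgm} A. Banerjee, D. Chakraborty, R. S. Gupta and T. Majumdar, \emph{Duality shapes Regge trajectories: Convexity and Nevanlinna--Pick positivity}, arXiv:2612.35453.

\bibitem{b} J. Berman, \emph{Analytic bounds on the spectrum of crossing symmetric S-matrices}, JHEP 08 (2025), 066.

\bibitem{br} J. Berman and F. Riva, \emph{Linear mass trajectory from positivity}, arXiv:2612.07430.

\bibitem{bsvw} R. Bhardwaj, M. Spradlin, A. Volovich and H.-C. Weng, \emph{On unitarity of bespoke amplitudes}, arXiv:2406.04410.

\bibitem{bss} F. Bhat, A. P. Saha and A. Sinha, \emph{A stringy dispersion relation for field theory}, arXiv:2506.03862.

\bibitem{cksz} S. Caron-Huot, Z. Komargodski, A. Sever and A. Zhiboedov, \emph{Strings from massive higher spins: the asymptotic uniqueness of the Veneziano amplitude}, JHEP 10 (2017), 026.

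\bibitem{cr} C. Cheung and G. N. Remmen, \emph{Bespoke dual resonance}, arXiv:2308.03833.

\bibitem{c} D. D. Coon, \emph{Uniqueness of the Veneziano representation}, Phys. Lett. B 29 (1969), 669--672.

\bibitem{hz} K. H\"aring and A. Zhiboedov, \emph{The stringy S-matrix bootstrap: maximal spin and superpolynomial softness}, JHEP 10 (2024), 075.

\bibitem{hlt} Y.-t. Huang, L. W. Lindwasser and J.-d. Tsai, \emph{Analytic constraints on elastic scattering amplitudes with helicity}, arXiv:2612.07900.

\bibitem{dlmf} F. W. J. Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{r} H. Rosengren, \emph{String theory amplitudes and partial fractions}, arXiv preprint, 2024.

\bibitem{sa} A. P. Saha and A. Sinha, \emph{Field theory expansions of string theory amplitudes}, Phys. Rev. Lett. 132 (2024), 221601.

\bibitem{v} G. Veneziano, \emph{Construction of a crossing-symmetric, Regge-behaved amplitude for linearly rising trajectories}, Nuovo Cim. A 57 (1968), 190--197.

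\bibitem{z} V. M. Zolotarev, \emph{One-dimensional Stable Distributions}, Amer. Math. Soc., 1986.

\end{thebibliography}

\end{document}
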